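\documentclass{nature}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\blk}{\rule{9mm}{2mm}}

\title{Absence of Heat Superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A superconducting rod carries an electric current while it remains in thermal equilibrium, and this current decreases only as the inverse of its length. It has been proposed that heat could be carried in the same way~\cite{moreno,shi}. The time crystals on which the proposal was built have since been excluded~\cite{bruno,wo}. Could some other kind of order support a heat super-current? Here we prove that none can, in short-range lattice systems of spins or fermions at non-zero temperature. The heat current through an equilibrium rod of length $L$ is at most a polynomial in its volume times $e^{-L/\xi}$, where $\xi$ is a thermal length unrelated to the correlation length. The bound holds in every dimension and every phase, for any cross-section, and whatever is attached to the two ends. It follows that a particle super-current carries no heat, and that the thermal Meissner stiffness of a bulk sample vanishes even when the sample is a superconductor.
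\end{abstract}

Electric super-currents are an equilibrium effect. If the phase of the order parameter is fixed at the two ends of a superconducting rod with $L$ layers of $n$ sites, the Gibbs state carries a current proportional to $n/L$. Bloch's theorem, which says that equilibrium currents vanish in infinitely long systems, leaves exactly this much room~\cite{bohm,watanabe}. To exclude a super-current one therefore needs a bound much smaller than $n/L$. One also needs it for thick rods, where long-range order is possible.

An analogue for heat was suggested by Moreno and Coleman~\cite{moreno} and worked out by Shi and Cheng~\cite{shi}. If time translation symmetry is spontaneously broken~\cite{wilczek}, each part of the rod has a clock with phase $\theta$ and frequency $\omega_0$. Their theory, with torsional stiffness $\kappa\propto n$, gives a heat current in a twisted rod and an energy cost in a ring threaded by a gravitomagnetic flux $a$:
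\begin{equation}
J=-\kappa\omega_0\,\partial_x\theta\,,\qquad \Delta E=\frac{\kappa\omega_0^2}{2L}\,a^2\,.\label{proposal}
\end{equation}
Later work removed the mechanism by showing that local order parameters do not oscillate in equilibrium~\cite{bruno,wo,wok}. Those theorems do not bound the current or the stiffness. Kapustin and Spodyneiko showed that the energy current vanishes in an infinitely long rod of fixed cross-section, assuming that correlations decay~\cite{ks}. This is the counterpart of Bloch's theorem, and it is equally true of the electric current. The response to the flux, known as the thermal Meissner stiffness, has been calculated for particular chains~\cite{ngr}. It has been expected to be non-zero in superconductors~\cite{shastry,ngr}, and a non-zero value was recently obtained in mean-field theory~\cite{bn}.

We consider a rod of $L$ layers with at most $n$ sites each. A site carries spins or fermion modes and has a Hilbert space of dimension at most $q$. With $\hbar=k_B=1$ and $T>0$, the state is
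\begin{equation}
\rho=\frac{e^{-H/T}}{\mathcal Z}\,,\qquad H=\sum_{x=1}^{L-1}H_x+H_{\rm ends}\,.\label{state}
\end{equation}
Each $H_x$ is a sum of Hermitian terms $h_\gamma$, supported on sets $\gamma$ of at most $k$ sites in layers $x$ and $x+1$. We assume that $\sum_{\gamma\ni j}\|h_\gamma\|\le g$ for every site $j$, and that all terms conserve fermion parity. Any finite range along the rod is covered by merging layers. No geometry is assumed within a layer, so the spatial dimension is arbitrary.

The term $H_{\rm ends}$ is any parity-conserving Hermitian operator on the first layer, the last layer and a finite-dimensional environment. Its norm and the size of the environment are unrestricted. It may close the rod into a ring, impose a phase difference, or represent reservoirs at other temperatures. Equation~(\ref{state}) only requires the interior of the rod to have the Gibbs form at one temperature.

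The heat current is defined by the continuity equation:
\begin{equation}
J_x=\ii[H_{x-1},H_x]\,,\qquad \ii[H,H_x]=J_x-J_{x+1}\quad(2\le x\le L-2)\,.
\end{equation}
Since $\rho$ commutes with $H$, the value $J=\langle J_x\rangle$ is the same for all $2\le x\le L-1$. We prove (see Methods) that
\begin{equation}
|J|\le C\,T^2P^4\,e^{-L/\xi}\,,\label{main}
\end{equation}
where $C$ depends only on $k$ and $q$, and
\begin{equation}
P=nL\left(1+\frac gT\right),\qquad \xi=168\left(1+\frac vT\right),\qquad v=2e(3q)^kg\,.\label{constants}
\end{equation}

Equation~(\ref{main}) is our main result. The velocity $v$ bounds the propagation of signals, so $\xi$ is of the order of the distance that a signal can travel in the thermal time $1/T$. It stays finite at critical points and in ordered phases. We have not optimised the numerical constants. Because the cross-section enters only through a power, the current is negligible once $L$ exceeds a multiple of $\xi\ln P$. This includes large cubes in any dimension, for which Eq.~(\ref{proposal}) would give a current proportional to $n/L$.

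Heat differs from charge because the Hamiltonian can be read off from the state. For a segment $A$ of the rod, the operator $K_A=-\ln\rho_A$ acts on the state as $H/T$ restricted to $A$, plus a term on the boundary of $A$. For two overlapping segments, the commutator of the bulk parts is the heat current at the two ends of the overlap. The boundary terms do not contribute, because their expectation values are unchanged when one end is evolved in time. This is where the rotating clock of Eq.~(\ref{proposal}) is excluded. On the other hand, the expectation value of such a commutator, called the modular commutator~\cite{kska,zou,fan}, vanishes whenever the overlap screens the two remaining pieces from each other. Gibbs states were recently shown to have this screening, or Markov, property at every temperature~\cite{nk}.

These facts are not yet sufficient. In a ring one segment does not screen, since correlations can pass around the other way. Two segments do screen, but the current enters through one and leaves through the other, so their contributions cancel. We resolve this by taking the second segment from the mirror copy of the rod in the thermofield double state, where time runs backwards (Fig.~\ref{regions}). The mirror segment screens as well as the real one, but its contribution has the opposite sign. For the two regions $U$ and $V$ of the figure we then find
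\begin{equation}
\ii\langle[K_V,K_U]\rangle\simeq\frac{4J}{T^2}\qquad\text{and}\qquad \ii\langle[K_V,K_U]\rangle\simeq0\,,\label{twoways}
\end{equation}
both with exponentially small errors. Together they give Eq.~(\ref{main}).

We now apply the bound to a rod that conserves particle number and is held at chemical potential $\mu$. Replacing $H_x$ by $H_x-\mu N_x$, where $N_x$ counts the particles in layer $x$, changes the current exactly into $J^E-\mu J^N$. Here $J^E$ and $J^N$ are the energy and particle currents. The ends may drive a super-current $J^N\propto n/L$, but Eq.~(\ref{main}) forces $J^E=\mu J^N$ up to an exponentially small error. The rule of the two-fluid model that superflow carries no heat thus holds for arbitrary short-range interactions.

The bound also removes the London law in Eq.~(\ref{proposal}). Close the rod into a ring, $H=\sum_{x=0}^{L-1}H_x$, with layer $0$ identified with layer $L$. A gravitomagnetic flux $a$ is a time translation across one link~\cite{ngr}. We implement it by
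\begin{equation}
H(a)=H-H_0+e^{\ii aH_+}H_0\,e^{-\ii aH_+}\,,\qquad H_+=\sum_{x=1}^{\lfloor L/2\rfloor}H_x\,.\label{twist}
\end{equation}
The free energy $\mathcal F(a)$ of this Hamiltonian obeys
\begin{equation}
|\mathcal F'(a)|\le CT^2P^4e^{-L/2\xi}\quad\Big(|a|\le\frac L{4v}\Big)\,,\qquad |\mathcal F''(0)|\le CT^3P^5e^{-L/4\xi}\,.\label{stiffness}
\end{equation}
The thermal Meissner stiffness $(L/n)\mathcal F''(0)$ therefore vanishes exponentially, whereas Eq.~(\ref{proposal}) would make it $\kappa\omega_0^2/n$. The non-zero mean-field value of ref.~\citen{bn} comes from twisting the one-body Hamiltonian with the gap function held fixed. In Eq.~(\ref{twist}) the whole Hamiltonian is twisted.

In summary, no order in a short-range lattice system at non-zero temperature can support a heat super-current. The theorem concerns the net current through a cross-section, and it allows circulating currents such as those of thermal Hall systems. It does not apply to ballistic conductors or driven systems, whose interiors are not in equilibrium. It also leaves open unbounded bosons, long-range forces along the rod, and $T=0$. Some restriction on the temperature is necessary, because at $T=0$ the stiffness of a critical chain decays only as $L^{-2}$ (ref.~\citen{ngr}).

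\begin{methods}

We write $\beta=1/T$, and $C$ for constants that depend only on $k$ and $q$. Fermions are treated in the last step. Put
\begin{equation}
\ell=\lfloor (L-2)/21\rfloor\,,\qquad \xi_0=2(1+v\beta)\,,\qquad \varepsilon=C_0P^2e^{-\ell/\xi_0}\,,
\end{equation}
where $C_0\ge1$ is fixed in step 1. Since $|J|\le 8T^2P^2$ in any case, we may assume that $\ell\ge2$ and $\varepsilon\le1/100$. Note that $\ln(1/\varepsilon)\le P$, that $\beta\sum_\gamma\|h_\gamma\|\le P$, and that the Hilbert space of the rod has dimension at most $e^{CP}$.

A partition $QBR$ consists of a core $Q$, which is an interval of layers, a buffer $B$ of at least $\ell$ adjacent layers on each side, and the rest $R$. The rest must contain layers $1$ and $L$ and the environment. We denote by $H_Q$ the sum of those $H_x$ whose two layers meet $Q$. It is supported on $QB$, and $H-H_Q$ on $BR$. Entropy and mutual information are denoted by $S$ and $I$. We use strong subadditivity~\cite{lr} and the continuity of entropy~\cite{audenaert}: states of dimension $D$ at trace distance at most $\eta\le1/2$ have entropies that differ by at most $\eta\ln D+\eta\ln(e/\eta)$.

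\noindent{\bf 1. Ordered factorisation of the time evolution.}
Let $\nu(O)$ be the infimum of $\sum_i\|X_i\|\|X_i'\|$ over all decompositions $O=\sum_iX_iX_i'$, with $X_i$ on $QB$ and $X_i'$ on $BR$. We show that for all real $t$
\begin{equation}
\ln\nu(e^{-\ii t\beta H})\le\varepsilon\,[\cosh(\pi t/2)-1]\,.\label{ordered}
\end{equation}
Taking adjoints gives the same bound for products in the opposite order. This kind of bound, and the idea of proving it by counting operator components as particles, are due to Nishikawa and Kuwahara~\cite{nk}. They report independent proofs of the Markov property by I.~H.~Kim, who uses the same norm, and by T.~H.~Yang. We include a proof because we need an arbitrary $H_{\rm ends}$, and fermions.

Enlarging $B$ at the expense of $R$ can only lower $\nu$, so let $B$ have exactly $\ell$ layers on each side. Replacing $H$ by $-H$, it suffices to treat positive times $t_0$. Each $h_\gamma$ is a combination of products of single-site unitaries, with coefficients of total modulus at most $q^k\|h_\gamma\|$. A Dyson expansion in the terms that cross the boundary of $Q$ then gives $\ln\nu(e^{-\ii t_0H})\le nvt_0$. For $vt_0\le\ell-1$ we prove the stronger bound
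\begin{equation}
\ln\nu(e^{-\ii t_0H})\le n\,e^{-\ell}\,(e^{vt_0}-1-vt_0)\,.\label{short}
\end{equation}

Let $d_j$ be the distance in layers from site $j$ to $Q$. For $0\le t\le t_0$ put $s=t_0-t$, and define the growing buffer $B_t=\{j:1\le d_j\le\ell-vs\}$. We represent $e^{-\ii tH}$ as the image, under $X\otimes X'\mapsto XX'$, of a tensor $\Gamma(t)$ whose first factor is supported on $QB_t$ and whose second factor is supported on $BR$. Tensors carry the projective norm, which is the infimum of $\sum_i\|X_i\|\|X'_i\|$ over their representations. Let $\Gamma(0)=1\otimes1$ and $\ii\dot\Gamma=(\mathcal G_0+\sum_\gamma\mathcal G_\gamma)\Gamma$. Here $\mathcal G_0$ multiplies the second factor from the left by the sum of $H_{\rm ends}$ and all terms that avoid $Q$, and
\begin{equation}
\mathcal G_\gamma(X\otimes X')=
\begin{cases}
h_\gamma X\otimes X' & \text{if $\gamma$ meets $Q$,}\\
[h_\gamma,X]\otimes X' & \text{if $\gamma\subset B_t$,}\\
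\sum_r c_r\,[b_r,X]\otimes u_rX' & \text{if $\gamma$ crosses the outer edge of $B_t$,}\\
0&\text{otherwise.}
\end{cases}\label{lift}
\end{equation}
In the third case $h_\gamma=\sum_rc_rb_ru_r$, with unitaries $b_r$ inside $B_t$ and $u_r$ outside it. Multiplying out gives $HXX'$, as required. Except in the third case, these maps generate isometries. In every case $\|\mathcal G_\gamma\|\le2q^k\|h_\gamma\|$.

Let $\mathbb E_j$ be the normalised trace over site $j$ in the first factor, which is a contraction. For $\alpha\subset B_t$ put $\mathcal P_\alpha=\prod_{j\in\alpha}(1-\mathbb E_j)$ and $p_\alpha=\|\mathcal P_\alpha\Gamma\|$. Introduce the weights
\begin{equation}
y_j=e^{vs+d_j-\ell}\,,\qquad w_j=(e^{vs}-1)\,e^{d_j-\ell}\,,
\end{equation}
which satisfy $0\le w_j\le y_j\le1$ on $B_t$ and $\dot w_j=-vy_j$. With $w^\alpha=\prod_{j\in\alpha}w_j$, define
\begin{equation}
\Xi=\sum_\alpha w^\alpha p_\alpha\,,\qquad \Xi_j=\sum_{\alpha\not\ni j}w^\alpha p_{\alpha\cup j}\,.
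\end{equation}
Then $\Xi(0)=1$ and $\Xi(t_0)=\|\Gamma(t_0)\|\ge\nu(e^{-\ii t_0H})$. The function $\Xi$ is continuous when a layer joins $B_t$, because the first factor is then trivial on that layer.

By convexity of the norm, the right derivative of $p_\alpha$ is at most the sum of the contributions of the individual generators. Fix $\gamma$, and split $\alpha$ into $\alpha_1=\alpha\cap\gamma$ and $\alpha_0=\alpha\setminus\gamma$. The map $\mathcal G_\gamma$ commutes with $\mathcal P_{\alpha_0}$. If it generates isometries and $\alpha_1$ is empty, it contributes nothing, and neither does $\mathcal G_0$.

If $\gamma$ avoids $Q$, then $\mathcal G_\gamma$ annihilates tensors whose first factor is trivial on $\gamma$. Telescoping the product of the $\mathbb E_j$ over $\gamma\cap B_t$ gives
\begin{equation}
\|\mathcal P_\alpha\mathcal G_\gamma\Gamma\|\le2^{|\alpha_1|}\,2q^k\|h_\gamma\|\sum_{j\in\gamma\cap B_t}p_{\alpha_0\cup j}\,.
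\end{equation}
The sum of $2^{|\alpha_1|}w^{\alpha_1}$ over non-empty $\alpha_1$ is at most $3^k\max_{i\in\gamma\cap B_t}w_i\le3^ke\,y_j$, for every $j\in\gamma\cap B_t$. For a crossing term the empty set must be included. The sum is then at most $3^k$, and the same bound holds because $ey_j>1$ in the outermost layer. All these terms together contribute at most $v\sum_jy_j\Xi_j$ to $\dot\Xi$. This is cancelled by $\sum_j\dot w_j\Xi_j$.

If $\gamma$ meets $Q$, then $\|\mathcal P_\alpha\mathcal G_\gamma\Gamma\|\le2^{|\alpha_1|}\|h_\gamma\|\,p_{\alpha_0}$. The terms that meet both $Q$ and $B$ have total norm at most $2ng$, and their sites in $B$ have $d_j=1$. Hence $\dot\Xi\le nv\,e^{-\ell}(e^{vs}-1)\,\Xi$, which integrates to Eq.~(\ref{short}).

Use Eq.~(\ref{short}) for $v\beta|t|\le\ell/2$ and the Dyson bound otherwise. In both cases $\ln\nu(e^{-\ii t\beta H})\le n(v\beta)^2e^{-\ell/\xi_0}\,t^2e^{|t|}$. Since $\pi/2>1$, this gives Eq.~(\ref{ordered}) for a suitable $C_0$.

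\noindent{\bf 2. A gluing inequality.}
Put $\psi(z)=\sqrt2\cos[\frac\pi2(z-\frac12)]-1$. On the strip $0\le{\rm Re}\,z\le1$ its real part is non-negative, and on both edges it equals $\cosh(\pi t/2)-1$, where $t={\rm Im}\,z$. Suppose that $F$ is entire, is bounded on the strip, and has modulus at most $\exp\{\varepsilon[\cosh(\pi t/2)-1]\}$ on the edges. The three-lines theorem then gives
\begin{equation}
\big|F(z)\,e^{-\varepsilon\psi(z)}\big|\le1\qquad(0\le{\rm Re}\,z\le1)\,.\label{strip}
\end{equation}

For states $\tau$ on $QB$ and $\tau'$ on $BR$, define the convex functional~\cite{ph}
\begin{equation}
\Phi(\tau,\tau')=\beta\langle H_Q\rangle_\tau-S(Q|B)_\tau+\beta\langle H-H_Q\rangle_{\tau'}-S(\tau')+\ln\mathcal Z\,.
\end{equation}
For the true marginals, $\Phi(\rho_{QB},\rho_{BR})=-I(Q:R|B)_\rho\le0$. We claim that
\begin{equation}
\Phi(\tau,\tau')\ge-2\varepsilon\qquad\text{whenever }\tau_B=\tau'_B\,.\label{glue}
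\end{equation}
The proof is that of ref.~\citen{nk}, applied to arbitrary consistent marginals. By continuity we may assume full rank. Let
\begin{equation}
F(z)=\tr\big(\tau^z\,\tau_B^{-z}\,\tau'^{\,z}\,\rho^{1-z}\big)\,.
\end{equation}
Taking partial traces gives $F(1)=1$ and $F'(1)=\Phi(\tau,\tau')$. On the left edge, $|F|\le1$. On the right edge, write $e^{\ii t\beta H}=\sum_iX_i'X_i$. Up to a phase, one product contributes
\begin{equation}
\tr\nolimits_B\Big[\tr\nolimits_Q\big(X\tau^{1+\ii t}\big)\,\tau_B^{-1-\ii t}\,\tr\nolimits_R\big(\tau'^{\,1+\ii t}X'\big)\Big]\,.
\end{equation}
For every operator $O$ on $B$, the Cauchy--Schwarz inequality gives $|\tr(X\tau^{1+\ii t}\tau_B^{-1/2}O)|\le\|X\|\|O\|_2$. Thus $\tr_Q(X\tau^{1+\ii t})\tau_B^{-1/2}$ has Hilbert--Schmidt norm at most $\|X\|$. The other factor is bounded in the same way, so the contribution is at most $\|X\|\|X'\|$. Equation~(\ref{strip}) therefore applies.

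The harmonic function $u=1-{\rm Re}(Fe^{-\varepsilon\psi})$ is non-negative on the strip and vanishes at $z=1$. Harnack's inequality on the disc $|z-\frac12|<\frac12$ gives
\begin{equation}
0\le u(\tfrac12)\le-\partial_xu(1)=\Phi(\tau,\tau')+\pi\varepsilon/2\,.
\end{equation}
This proves Eq.~(\ref{glue}). For the true marginals it also gives
\begin{equation}
{\rm Re}\,\tr\big(\rho_{QB}^{1/2}\,\rho_B^{-1/2}\,\rho_{BR}^{1/2}\,\rho^{1/2}\big)\ge1-2\varepsilon\,.\label{half}
\end{equation}

\noindent{\bf 3. Boundary terms.}
For every partition there is a Hermitian $M$ on $B$, with $\|M\|\le CP$, such that all states $\tau$ on $QB$ satisfy
\begin{equation}
\phi(\tau):=\langle\beta H_Q+M\rangle_\tau-S(Q|B)_\tau\ \ge\ \phi(\rho_{QB})-4\varepsilon\,.\label{boundary}
\end{equation}
To see this, write $\tau_B-\rho_B=\eta(\Delta_+-\Delta_-)$, where $\Delta_\pm$ are states and $\eta=\frac12\|\tau_B-\rho_B\|_1$. Let $\pi_Q$ be the maximally mixed state. The states
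\begin{equation}
\frac{\tau+\eta\,\pi_Q\otimes\Delta_-}{1+\eta}\,,\qquad\frac{\rho_{BR}+\eta\,\Delta_+\otimes\rho_R}{1+\eta}
\end{equation}
agree on $B$. Moreover $\Phi(\pi_Q\otimes\Delta_-,\Delta_+\otimes\rho_R)\le CP$. Indeed, on inserting $\ln\mathcal Z=S(\rho)-\beta\langle H\rangle_\rho$, all energies inside $R$ cancel, and $S(\rho)-S(\rho_R)\le CP$. Convexity and Eq.~(\ref{glue}) now give
\begin{equation}
\Phi(\tau,\rho_{BR})+CP\,\|\tau_B-\rho_B\|_1\ge-4\varepsilon\ge\Phi(\rho_{QB},\rho_{BR})-4\varepsilon\,.
\end{equation}
The second term on the left is the maximum of $\tr M(\tau_B-\rho_B)$ over Hermitian $M$ with $\|M\|\le CP$. The resulting expression is convex in $\tau$ and linear in $M$. By the minimax theorem one $M$ works for all $\tau$, which proves Eq.~(\ref{boundary}).

\noindent{\bf 4. Screening in the thermofield double.}
Give every site, and the environment, a mirror copy denoted by a bar, and write $\hat A=A\bar A$. Let $|\mathbf 1\rangle$ be the unnormalised maximally entangled vector, and $\Omega=\rho^{1/2}|\mathbf 1\rangle$. The antiunitary map $\Theta$ that exchanges the two copies and conjugates leaves $\Omega$ fixed. We put $\bar O=\Theta O\Theta^{-1}$.

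Let $\Omega_0=\rho_{QB}^{1/2}|\mathbf 1\rangle_{QB}$. The map $\mathcal E=\rho_{BR}^{1/2}\rho_B^{-1/2}|\mathbf 1\rangle_R$ is an isometry from $B$ to $B\hat R$, and Eq.~(\ref{half}) says that
\begin{equation}
\|\Omega-\mathcal E\Omega_0\|\le2\sqrt\varepsilon\,.\label{petz}
\end{equation}
The isometry does not change the marginal on $\hat Q\bar B$, whose entropy in $\Omega_0$ is $S(B)$. By continuity, $S(\hat Q\bar B)\le S(B)+CP\sqrt\varepsilon$ in $\Omega$. Purity and the mirror symmetry then give
\begin{equation}
I(\hat Q:\hat R|B)=I(\hat Q:\hat R|\bar B)=2\,[S(\hat Q\bar B)-S(B)]\le\delta\,,\qquad\delta:=CP\sqrt\varepsilon\,.\label{screen}
\end{equation}
Conditional informations of this doubled kind were also bounded by Douglas and Mghirbi~\cite{dm}. They describe related results of Goel on separability and on the locality of Gibbs logarithms.

We use Eq.~(\ref{screen}) in the following form. If $O$ and $O'$ are disjoint parts of $\hat R$, and $Q'$ is a part of $\hat Q$, then
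\begin{equation}
I(Q'BO':O)-I(BO':O)=I(Q':O|BO')\le\delta\,.\label{drop}
\end{equation}
The same holds with $\bar B$ in place of $B$.

\noindent{\bf 5. Absence of local clocks.}
Let $N$ be an interval of layers. Let $W$ be a Hermitian operator supported on $N$ and on distant sites, real or mirror. Assume that at least $2\ell+2$ layers separate $N$ from these sites and from layers $1$ and $L$. Then
\begin{equation}
\beta\,|\langle\Omega|[H_N,W]|\Omega\rangle|\le CP^2\sqrt\varepsilon\,\|W\|\,.\label{clock}
\end{equation}
By symmetry the same holds for $\bar N$ and $\bar H_N$. For products of two observables, such statements go back to refs~\citen{wo,wok,kuwaharasaito}. We need the bound for arbitrary joint operators.

Let $Q$ be $N$ enlarged by two layers on each side, and let $B$ consist of the next $\ell$ layers on each side. First apply Eq.~(\ref{petz}) to the partition whose core is $QB$ and whose buffer is the following $\ell$ layers. This replaces $W$ by $\mathcal E^\dagger W\mathcal E$, with an error of at most $CP\sqrt\varepsilon\|W\|$ in Eq.~(\ref{clock}). It therefore suffices to treat operators on $NR$ in the state $\rho$.

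For any operator $W=\sum_ra_rb_r$, with $a_r$ on $Q$ and $b_r$ on $R$, define
\begin{equation}
f_W(z)=\sum_r\tr\big(\rho^{1-z}a_r\,\rho^z\,b_r\big)\,.
\end{equation}
On the left edge of the strip, expand the factor $\rho^{\ii t}$ between $a_r$ and $b_r$ in products $X'X$, and use $\sum_ra_rX'Xb_r=X'WX$. On the right edge, expand $\rho^{-\ii t}$ in products $XX'$, and use $\sum_rb_rXX'a_r=XWX'$. Equations~(\ref{ordered}) and (\ref{strip}) give $|f_W(x)|\le e^\varepsilon\|W\|$ for $0\le x\le1$.

If $W$ is Hermitian and has norm one, apply this to $1\pm\ii\sqrt\varepsilon\,W$, whose norm is at most $1+\varepsilon/2$. Since $f_1=1$, we obtain for all Hermitian $W$
\begin{equation}
|{\rm Im}f_W(x)|\le4\sqrt\varepsilon\,\|W\|\qquad(0\le x\le1)\,.\label{real}
\end{equation}

Now let $W$ be Hermitian and supported on $NR$. Then $f_W(0)$ and $f_W(1)$ are real, while $f_W'(0)=\beta\langle[H_N,W]\rangle$ is imaginary. Also $f_W''=f_{W_2}$, where $W_2=\beta^2[H_{N'},[H_N,W]]$ and $N'$ is $N$ enlarged by one layer on each side. This operator is Hermitian, is supported on $QR$, and has norm at most $4P^2\|W\|$. Taylor's formula for ${\rm Im}f_W$ on $[0,1]$, together with Eq.~(\ref{real}), gives $|f'_W(0)|\le8P^2\sqrt\varepsilon\|W\|$. This proves Eq.~(\ref{clock}).

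\noindent{\bf 6. The modular commutator.}
Starting from layer 2, mark seven consecutive blocks $\Lambda_1,\dots,\Lambda_7$ of $3\ell$ layers each. As in Fig.~\ref{regions}, put
\begin{equation}
U=\Lambda_2\Lambda_3\bar\Lambda_5\bar\Lambda_6\,,\qquad V=\Lambda_1\Lambda_2\bar\Lambda_6\bar\Lambda_7\,.
\end{equation}
We first show that the overlap $\Lambda_2\bar\Lambda_6$ screens $U\setminus V=\Lambda_3\bar\Lambda_5$ from $O=V\setminus U=\Lambda_1\bar\Lambda_7$. Divide $\Lambda_6$, from left to right, into strips $r_1,r_2,r_3$ of $\ell$ layers. Put $Q=\Lambda_3\Lambda_4\Lambda_5r_1$. In the state $\Omega$,
\begin{align}
I(U:O)&\le I(\Lambda_2\Lambda_3\bar\Lambda_5\,\bar r_1\bar r_3:O)+\delta\ \le\ I(\Lambda_2\,\hat Q\,r_2\bar r_3:O)+\delta\nonumber\\
&\le I(\Lambda_2\,r_2\bar r_3:O)+2\delta\ \le\ I(\Lambda_2\,\bar r_1\hat r_2\bar r_3:O)+2\delta\nonumber\\
&\le I(\Lambda_2\,\bar r_1\bar r_3:O)+3\delta\ \le\ I(\Lambda_2\bar\Lambda_6:O)+3\delta\,.
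\end{align}
The inequalities on the right are monotonicity of the mutual information. Those on the left are Eq.~(\ref{drop}). The first and third lines use the core $r_2$ with buffer $\bar r_1\bar r_3$, and the second uses the core $Q$ with buffer $\Lambda_2r_2$. Hence
\begin{equation}
I(U\setminus V:V\setminus U\,|\,U\cap V)\le3\delta\,.\label{mixed}
\end{equation}

Let $\sigma$ be the marginal of $\Omega$ on $U\cup V$, mixed with weight $\varepsilon$ of the maximally mixed state. This changes every entropy by at most $CP\varepsilon$. From now on $K_A=-\ln\sigma_A$, so that $0\le K_A\le CP$. We write $\|X\|_\sigma=\|X\sigma^{1/2}\|_2$.

We need an elementary estimate. If $G$ is Hermitian, $G\le\lambda$ with $\lambda\ge0$, and $\tr e^{-G}\le1$, then
\begin{equation}
\|G+\ln\sigma\|_\sigma^2\le(2+\lambda)\,\tr\sigma(G+\ln\sigma)\,.\label{variance}
\end{equation}
To prove it, let $\sigma$ have eigenvalues $p_i$ and $G$ have eigenvalues $G_j$. Give $y=G_j+\ln p_i$ the probability $p_i|\langle i|j\rangle|^2$. The mean of $e^{-y}$ is at most one, and $y^2\le(2+\lambda)(y-1+e^{-y})$ for $y\le\lambda$. Averaging gives Eq.~(\ref{variance}). The same estimate holds for every marginal of $\sigma$.

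Take $G=K_U+K_V-K_{U\cap V}$, for which $\tr e^{-G}\le1$ (ref.~\citen{lr}). Equations~(\ref{mixed}) and (\ref{variance}) give
\begin{equation}
\|K_U+K_V-K_{U\cap V}-K_{U\cup V}\|_\sigma\le CP\varepsilon^{1/4}\,.
\end{equation}
We have $\langle[K_A,X]\rangle_\sigma=0$ whenever $X$ is supported on $A$. Hence the commutators of $K_V$ with $K_{U\cap V}$ and with $K_{U\cup V}$ have zero expectation. We conclude that
\begin{equation}
|\langle[K_V,K_U]\rangle_\sigma|\le CP^2\varepsilon^{1/4}\,.\label{zero}
\end{equation}

We now evaluate the same commutator in a second way. Divide each segment $\Lambda_i\Lambda_{i+1}$ into a buffer $B_i$, made of its first and last $\ell$ layers, and a core $Q_i$. Let $M_i$ and $\phi_i$ be given by step 3. Define
\begin{align}
G_U&=\beta H_{Q_2}+\beta\bar H_{Q_5}+W_U\,,& W_U&=M_2+\bar M_5+K_{B_2\bar B_5}\,,\nonumber\\
G_V&=\beta H_{Q_1}+\beta\bar H_{Q_6}+W_V\,,& W_V&=M_1+\bar M_6+K_{B_1\bar B_6}\,.
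\end{align}
All these operators have norm at most $CP$. For any state $\tau$ on $U$, strong subadditivity gives
\begin{equation}
S(\tau)\le S(Q_2|B_2)_\tau+S(\bar Q_5|\bar B_5)_\tau+S(B_2\bar B_5)_\tau\,.\label{ssa}
\end{equation}
Also $\langle K_{B_2\bar B_5}\rangle_\tau\ge S(B_2\bar B_5)_\tau$, by positivity of the relative entropy. Equation~(\ref{boundary}) and its mirror image therefore imply
\begin{equation}
\langle G_U\rangle_\tau-S(\tau)\ge\phi_2(\rho_{Q_2B_2})+\phi_5(\rho_{Q_5B_5})-8\varepsilon\,.
\end{equation}
For $\tau=\sigma_U$ the two sides differ by at most $CP\sqrt\varepsilon$, because Eq.~(\ref{drop}) shows that Eq.~(\ref{ssa}) is an equality to within $2\delta$ in $\Omega$. The minimum of the left side is $-\ln\tr e^{-G_U}$. Thus the relative entropy of $\sigma_U$ with respect to $e^{-G_U}/\tr e^{-G_U}$ is at most $CP\sqrt\varepsilon$. By Eq.~(\ref{variance}),
\begin{equation}
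\|K_U-G_U-\ln\tr e^{-G_U}\|_\sigma\le CP\varepsilon^{1/4}\,.
\end{equation}
The same holds for $V$. Inserting these bounds into Eq.~(\ref{zero}), and returning from $\sigma$ to $\Omega$, we obtain
\begin{equation}
|\langle\Omega|[G_V,G_U]|\Omega\rangle|\le CP^2\varepsilon^{1/4}\,.\label{Gzero}
\end{equation}

The commutator in Eq.~(\ref{Gzero}) has three kinds of terms. First, $[W_V,W_U]=0$, because the supports are disjoint.

Second, there are four commutators of a bulk term with a boundary term. Each $W$ is supported on four strips of $\ell$ layers. In each of these commutators the bulk term meets just one strip, which lies inside its core. At least $3\ell\ge2\ell+2$ layers separate that strip from the other three and from the ends of the rod. By Eq.~(\ref{clock}), each commutator has expectation at most $CP^3\sqrt\varepsilon$ in modulus.

Third, there are the commutators of the bulk terms. The cores $Q_1$ and $Q_2$ overlap, with $Q_1$ on the left. So $\ii[H_{Q_1},H_{Q_2}]$ is the sum of the current operators at the two ends of the overlap, and its expectation is $2J$. In the mirror, $Q_6$ lies to the right of $Q_5$, which reverses the sign. Antiunitarity reverses it again:
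\begin{equation}
\ii[\bar H_{Q_6},\bar H_{Q_5}]=\Theta\,\ii[H_{Q_5},H_{Q_6}]\,\Theta^{-1}\,.
\end{equation}
This term also has expectation $2J$. Altogether,
\begin{equation}
4\beta^2|J|\le C\big(P^2\varepsilon^{1/4}+P^3\varepsilon^{1/2}\big)\le CP^4e^{-\ell/4\xi_0}\,.
\end{equation}
Since $\ell\ge(L-22)/21$ and $\xi=84\xi_0$, this is Eq.~(\ref{main}).

\noindent{\bf 7. The twisted ring.}
Let $m=\lfloor L/2\rfloor$ and $H_0(a)=e^{\ii aH_+}H_0e^{-\ii aH_+}$. We may take $L\ge8$, since smaller rings are covered by the norm bounds below. In the Gibbs state of $H(a)$, stationarity of $H_+$ and of $H_{m+1}$ gives
\begin{equation}
\mathcal F'(a)=\langle\ii[H_+,H_0(a)]\rangle=-\langle J_{m+1}\rangle=-\langle J_{m+2}\rangle+\langle\ii[H_0(a),H_{m+1}]\rangle\,.
\end{equation}
Layers $m+1,\dots,L$ form a rod of length at least $L/2$, with $H_{\rm ends}=H_0(a)+H_+$. Equation~(\ref{main}) therefore bounds $\langle J_{m+2}\rangle$. By the Lieb--Robinson bound~\cite{liebrobinson}, the last commutator has norm at most $Cn^2g^2e^{v|a|-m}$. This proves the first part of Eq.~(\ref{stiffness}).

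We also have $\|\partial_a^rH(a)\|\le C(TP)^{r+1}$ for $r=1,2,3$. Duhamel's formula and H\"older's inequality then give $|\mathcal F^{(r)}|\le CT^{r+1}P^{2r}$. By Taylor's formula, $|\mathcal F''(0)|\le2\max|\mathcal F'|/s+s\max|\mathcal F'''|/2$, with the maxima taken over $[0,s]$. Choosing $s=g\,e^{-L/4\xi}/(4vTP)$ proves the second part.

\noindent{\bf 8. Fermions.}
All states, Hamiltonians and boundary terms are now taken to be even under fermion parity, and even operators commute with all operators on disjoint sets. Given three disjoint sets, order their modes consecutively and make a Jordan--Wigner transformation. Even operators on one set, or on two consecutive sets, then act on the corresponding tensor factors, and marginals of even states become partial traces. The entropy inequalities, the trace inequality in step 6, and the equality of complementary entropies in a pure state of definite parity therefore remain valid~\cite{am}. Three points need attention.

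In step 1, we allow only decompositions in which $X$ and $X'$ have the same definite parity. The unitary basis includes the Majorana monomials, and $\mathbb E_j$ is the trace-preserving conditional expectation that removes site $j$. In Eq.~(\ref{lift}), $[b_r,X]$ is replaced by $(-1)^{|b_r||X|}b_rX-Xb_r$, where $|X|$ denotes parity. This map has norm at most two, commutes with $\mathbb E_j$ for $j\notin\gamma$, and annihilates operators that are trivial on $\gamma$. These are the only properties used. In the ordering $Q,B,R$, the string of an odd $X'$ over $Q$ can be absorbed into $X$ without changing its norm. Steps 2 and 3 then apply as written.

In step 4, each mode $c$ has a partner $\bar c$, and contributes the factor $1+c^\dagger\bar c^\dagger$ to $|\mathbf 1\rangle$. The antiunitary $\Theta$ acts by $c\mapsto\ii\bar c$ and $\bar c\mapsto\ii c$. It fixes $|\mathbf 1\rangle$ and satisfies $\bar O|\mathbf 1\rangle=O^\dagger|\mathbf 1\rangle$ for even $O$, so it fixes $\Omega$. The isometry $\mathcal E$ is even.

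In step 5, $a_r$ and $b_r$ have the same parity, so the signs from moving them through $X$ and $X'$ cancel. On the right edge, $W$ is replaced by $\sum_rb_ra_r=\Pi_QW\Pi_Q$, where $\Pi_Q$ is the parity of $Q$. This operator has the same norm as $W$, and it is Hermitian if $W$ is. Hence the bound on $f_W$ still holds, and $f_W(1)$ is still real. Steps 6 and 7 involve only even operators and are unchanged.

\end{methods}

\newpage

\begin{figure}
\begin{center}
\begin{tabular}{ll|ccccccc}
 & & $\Lambda_1$ & $\Lambda_2$ & $\Lambda_3$ & $\Lambda_4$ & $\Lambda_5$ & $\Lambda_6$ & $\Lambda_7$\\ \hline
rod & $V$ & \blk & \blk & & & & & \\
 & $U$ & & \blk & \blk & & & & \\ \hline
mirror & $U$ & & & & & \blk & \blk & \\
 & $V$ & & & & & & \blk & \blk\\ \hline
\end{tabular}

\medskip
{\bf Figure 1}
\end{center}
\caption{\label{regions} The regions that measure the heat current. The interior of the rod is divided into seven blocks. Each of $U$ and $V$ consists of one segment of the rod and one segment of its mirror copy. Their overlap, block 2 of the rod and block 6 of the mirror, screens the inner blocks from the outer ones, even when the ends of the rod are joined. The order of $U$ and $V$ is reversed on the right, and so is the direction of time. The two overlaps therefore contribute $2J/T^2$ each to Eq.~(\ref{twoways}).}
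\end{figure}

\end{document}
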